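\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\real}{\mathbb{R}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Hilbert-Smith Fails for Rational Cohomology Manifolds]
{The Hilbert-Smith Conjecture Fails for Rational Cohomology Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{57S10, 57P05, 57P10, 57R20, 57S17}

\keywords{Cohomology manifolds, Transformation groups, Hilbert-Smith conjecture, Signature, Controlled topology}

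\begin{abstract}
The Hilbert-Smith conjecture states that a locally compact group acting effectively on a connected manifold is a Lie group. Its recent proof rests on signatures and on Poincar\'e duality with real coefficients. We show that the statement is false for singular spaces which have this duality. We construct a compact $3$-dimensional rational cohomology manifold, with the rational cohomology of the $3$-sphere, on which every second countable profinite group acts freely. The $2$-adic integers even act freely on a cohomology $3$-sphere over $\intg[\hf]$. It follows that over any field of characteristic other than $2$, the conjecture holds for cohomology $n$-manifolds precisely when $n\leq 2$, and that a compact metrizable group acts freely on a compact rational cohomology manifold precisely when it is finite-dimensional.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

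Let $X$ be a cohomology $n$-manifold over a ring $R$ in the sense of Wilder and Borel (\cite{wilder}, \cite{borel}), that is, a finite-dimensional locally compact space whose local cohomology with coefficients in $R$ is that of $\real^n$. Such a space satisfies Poincar\'e duality over $R$ on every open subset. For $R=\rat$, the class of these spaces is closed under orientation preserving finite quotients, and its polyhedral members are the rational homology manifolds on which Thom's $L$-class and Zagier's equivariant $L$-classes \cite{zagier} are defined. Banagl \cite{banagl} has extended the equivariant classes to Witt pseudomanifolds. He proves that their average computes the $L$-class of the orbit space, and that
\begin{equation} \label{equ.free}
L_*(g,X)=0 \quad \text{for } g\neq 1
\end{equation}
when a finite group acts freely and simplicially, preserving the orientation (\cite[Theorems 10.1, 11.1]{banagl}). Thus for finite groups acting on polyhedra, rational duality is all that signature theory requires.

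Signatures have since settled the central question about infinite compact groups. The Hilbert-Smith conjecture asserts that a locally compact group which acts effectively on a connected manifold is a Lie group. It is classical in dimensions at most two \cite{mz}, is due to Pardon \cite{pardon} in dimension three, and is proved in all dimensions in a preprint of OpenAI \cite{openai}. That proof uses self-dual sheaves of real vector spaces. In the spirit of (\ref{equ.free}), it divides a signature class into $p^k$ equal parts according to the characters of the $p$-adic integers $\intg_p$, which is impossible for large $k$. One is led to ask whether the conjecture, too, is a consequence of rational duality alone. We show that it is not.

\begin{thm*}
There is a compact $3$-dimensional rational cohomology manifold, with the rational cohomology of $S^3$, on which every second countable profinite group acts freely.
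\end{thm*}

This is Corollary \ref{cor.universal}. In particular, $\intg_p$ acts freely on this space for every prime $p$, and every finite group acts freely on it with arbitrarily small orbits. So Newman's theorem \cite{newman} fails as well. For a given group, one only needs to invert $2$ and the primes dividing its order (Theorem \ref{thm.main} and Proposition \ref{prop.orbit}):

\begin{thm*}
Let $R$ be a subring of $\rat$ containing $\hf$, and let $G$ be a second countable profinite group whose finite continuous quotients have orders invertible in $R$. Then $G$ acts freely on a compact metrizable space $X$ such that both $X$ and $X/G$ have covering dimension $3$ and are cohomology $3$-spheres over $R$.
\end{thm*}

Taking $R=\intg[\hf]$ and $G=\intg_2$, we obtain one space which is a counterexample over all fields of characteristic other than $2$. The dimension is optimal, since cohomology manifolds of dimension at most two are manifolds (Corollary \ref{cor.hs}). We also determine the compact metrizable groups that act freely on compact rational cohomology manifolds: they are exactly the finite-dimensional ones (Corollary \ref{cor.compact}).

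The idea behind the construction is that a class can be divided into arbitrarily many equal parts if it is zero. For a polyhedral Witt space, the top component of the $L$-class is the fundamental class. We look instead for a space which has a fundamental class, but whose signature vanishes at every scale. The space is approximated by chain complexes
\begin{equation} \label{equ.intro}
P_0 \xrightarrow{\ d^*\ } P_1 \xrightarrow{\ \theta\ } P_1 \xrightarrow{\ d\ } P_0,
\end{equation}
where $d$ is the boundary operator of a graph and $\theta$ is a symmetric matrix that couples only nearby edges. Such a complex is self-dual, and its lower half is a Lagrangian. When $2$ is invertible, any $3$-cycle $z$ in any simplicial complex gives rise to such a $\theta$, namely the symmetrization of the Chern-Simons form $\langle a\cup \delta b,z\rangle$ on $1$-cochains.

The proof alternates between two steps. In Section \ref{sec.realization}, we realize the duality of (\ref{equ.intro}) by a $3$-cycle in a new polyhedron, on which a larger finite quotient of $G$ acts freely. This polyhedron need not satisfy any duality. In Section \ref{sec.refinement}, we correct its Chern-Simons form so as to obtain a new complex (\ref{equ.intro}), which is as fine as we please and is equivalent to the old one at the old scale. The inverse limit of the polyhedra is the space $X$ (Section \ref{sec.limit}). Although signatures motivate these steps, the argument uses no $L$-theory and does not depend on \cite{banagl} or \cite{openai}.

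The scheme of building a generalized manifold from Poincar\'e complexes, each controlled over the previous one, is due to Bryant, Ferry, Mio and Weinberger \cite{bfmw}. They work integrally and in dimensions at least six, and realize values of Quinn's local signature \cite{quinn}, which is always congruent to $1$ modulo $8$. We describe duality by symmetric tensors, following Ranicki \cite{ranicki}. Among earlier results on actions, the closest are the theorem of Cooper and Long \cite{cooperlong} that every finite group acts freely on some $3$-manifold which is a rational homology sphere, and Dranishnikov's free actions of profinite groups on Menger compacta \cite{dranishnikov}, which do not satisfy duality. Hypothetical $p$-adic actions on manifolds and cohomology manifolds were studied by Yang \cite{yang}, Bredon, Raymond and Williams \cite{brw}, and Raymond \cite{raymond}; see also \cite{dransurvey}. We know of no example in the literature of an effective action of a compact non-Lie group on a connected rational cohomology manifold.

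For infinite $G$, our spaces are not absolute neighborhood retracts (Proposition \ref{prop.notanr}). We do not decide whether there are rational examples which are, and we do not treat coefficient rings in which $2$ is not invertible.

\section{Cohomology Manifolds and Geometric Modules}
\label{sec.prelim}

This section contains a criterion for recognizing cohomology manifolds and the elementary controlled algebra that we need. Throughout the paper, $R$ is a subring of $\rat$ containing $\hf$. Chains have coefficients in $R$, and all finite groups that act have order invertible in $R$. Cohomology of locally compact spaces is sheaf cohomology.

\begin{defn} \label{def.cm}
(See \cite[Ch. I]{borel}, \cite[V.16]{bredon}.) Let $\Lambda$ be a principal ideal domain. A second countable locally compact Hausdorff space $X$ of finite covering dimension is a \emph{cohomology $n$-manifold over $\Lambda$} if every sufficiently small open neighborhood $V$ of any point $x$ contains an open neighborhood $U$ of $x$ with the following property. For nonempty open $U'\subset U$, the image of
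\[ H^a_c(U';\Lambda)\longrightarrow H^a_c(V;\Lambda) \]
is zero if $a\neq n$, and is free of rank one and independent of $U'$ if $a=n$. If, moreover, $X$ is compact and has the $\Lambda$-cohomology of $S^n$, it is a \emph{cohomology $n$-sphere over $\Lambda$}.
\end{defn}

Cohomology manifolds are locally connected and are homology manifolds in the sense of Borel and Moore. The product of a cohomology manifold with a manifold is a cohomology manifold.

\begin{lemma} \label{lem.criterion}
Let $X$ be a finite-dimensional compact metrizable space and let $\int: H^*(X;\Lambda)\to\Lambda$ be a homomorphism which vanishes in degrees other than $n$. Suppose that for every open neighborhood $V$ of every point $x$:
\begin{enumerate}
\item[(a)] some class in $H^n_c(V;\Lambda)$ has integral $1$;
\item[(b)] there is an open neighborhood $U\subset V$ of $x$ such that every class in $H^a_c(U;\Lambda)$ with integral $0$ maps to zero in $H^a_c(V;\Lambda)$, for all $a$.
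\end{enumerate}
Then $X$ is a cohomology $n$-manifold over $\Lambda$.
\end{lemma}
\begin{proof}
By (b), the image of $H^a_c(U)$ in $H^a_c(V)$ vanishes for $a\neq n$, and $\int$ is injective on it for $a=n$. By (a), $\int$ maps the image of $H^n_c(U')$ onto $\Lambda$ for every nonempty open $U'\subset U$.
\end{proof}

Let $\Gamma$ be a finite group. A \emph{$\Gamma$-polyhedron} is a compact connected polyhedron $K$ of dimension at most $3$ with a free PL action of $\Gamma$ and an invariant metric. Triangulations of $K$ are PL and invariant, and the vertices of each simplex are ordered compatibly with faces and with the action. The last condition can be met by barycentric subdivision.

\begin{defn}
Let a finite group act isometrically on a metric space $K$. A \emph{geometric module} over $K$ is a free $R$-module with a finite basis permuted by the group, and with an equivariant map assigning a \emph{location} in $K$ to each basis element. Homomorphisms between geometric modules are equivariant. The \emph{radius} of a homomorphism is the largest distance between the locations of two basis elements with a nonzero matrix entry. A chain map is an \emph{$\eps$-equivalence} if it, a homotopy inverse, and the two homotopies have radius at most $\eps$.
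\end{defn}

We identify a geometric module with its dual by means of the basis, and write $u^*$ for the transpose of $u$. Transposition preserves radii, and radii are subadditive under composition. Simplicial chains form geometric modules, each simplex being located at its barycenter. Given an epimorphism $\Gamma'\to\Gamma$ and an equivariant map $p:K'\to K$, geometric modules over $K'$ and over $K$ can both be regarded as geometric modules over $K$ for the group $\Gamma'$. We then speak of radii \emph{measured in $K$}.

A homomorphism, not necessarily equivariant, from a geometric module to the singular chains of $K$ has radius at most $\eps$ if it sends each basis element to a chain lying within $\eps$ of its location.

\begin{lemma} \label{lem.homotopy}
For a compact metric polyhedron $K$ and $\eps>0$, there is an $\eta>0$ with the following property. Let $C$ be a complex of geometric modules in degrees $0,\ldots,3$ whose differential has radius at most $\eta$. Two chain maps of radius at most $\eta$ from $C$ to the singular chains of $K$ that induce the same augmentation of $C$ are homotopic by a homotopy of radius at most $\eps$.
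\end{lemma}
\begin{proof}
Construct the homotopy on basis elements by induction on the degree, using the uniform local contractibility of $K$ four times.
\end{proof}

\begin{defn}
Let $L$ be a simplicial complex. A nonnegative chain complex $E$ with a basis, possibly infinite, is \emph{carried by $L$} if each basis element is assigned a simplex of $L$, its \emph{carrier}, such that for every $\sigma\in L$ the basis elements with carrier contained in $\sigma$ span a subcomplex $E[\sigma]$. A homomorphism $E\to E'$ is \emph{carried} if it maps each $E[\sigma]$ to $E'[\sigma]$.
\end{defn}

\begin{lemma} \label{lem.carrier}
If $H_j(E[\sigma])=0$ for all $\sigma$ and all $j\leq m$, then $H_j(E)=0$ for $j\leq m$.
\end{lemma}
\begin{proof}
We construct a carried contraction $r$ in degrees $\leq m$ by induction. If $b$ is a basis element with carrier $\sigma$, then $b-r\partial b$ is a cycle of $E[\sigma]$, and we let $rb\in E[\sigma]$ be a chain with this boundary.
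\end{proof}

\section{Self-Dual Models}
\label{sec.models}

We introduce the complexes (\ref{equ.intro}), express their duality as a symmetric cycle, and equip them with carriers.

\begin{defn}
A \emph{model} on a $\Gamma$-polyhedron $K$ consists of a triangulation of $K$ with chain complex $C$, a geometric module $A$ over $K$, a chain complex
\[ P_3=C_0 \xrightarrow{\ d^*\ } P_2=C_1\oplus A \xrightarrow{\ \theta\ } P_1=C_1\oplus A \xrightarrow{\ d\ } P_0=C_0 \]
with $d=(\partial,0)$ and $\theta^*=\theta$, and a chain map $f:P\to C$ which is the identity in degree $0$. The \emph{radius} of the model is the maximum of the mesh of the triangulation and the radii of $\theta$ and $f$.
\end{defn}

The complex $P$ is augmented by the sum of coefficients on $P_0$. The sum of all basis elements of $P_3$ is a cycle $[P]$. The cochain complex of $P$ is $P$ itself, so that
\begin{equation} \label{equ.selfdual}
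\text{an $a$-cocycle of $P$ is the same as a $(3-a)$-cycle of $P$,}
\end{equation}
and likewise for coboundaries and boundaries. The value of a $3$-cocycle on $[P]$ is the augmentation of the corresponding $0$-cycle.

For a chain complex $C$, let $T(x\otimes y)=(-1)^{|x||y|}y\otimes x$, and let $\Sym(C)\subset C\otimes C$ be the image of the idempotent $\hf(1+T)$. If $C$ has a finite basis, we regard elements of $C_a\otimes C_b$ as homomorphisms $C_b\to C_a$. A $3$-chain $\phi$ of $\Sym(C)$ is determined by its components
\[ \beta=-\phi_{21}:C_1\to C_2,\qquad \gamma=\phi_{30}:C_0\to C_3, \]
and we write $\phi=(\beta,\gamma)$. A chain map $\tau$ sends it to $(\tau\beta\tau^*,\tau\gamma\tau^*)$.

\begin{lemma} \label{lem.sym}
Let $C$ be concentrated in degrees $0,\ldots,3$. The chain $(\beta,\gamma)$ is a cycle if and only if
\[ \partial\gamma=\beta\partial^* \quad\text{and}\quad \partial\beta=\beta^*\partial^*. \]
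The boundary of a $4$-chain $H$ of $\Sym(C)$ is $(\partial h'+h\partial^*,\ h'\partial^*)$, where $h'=-H_{31}$ and $h=-H_{22}=h^*$.
\end{lemma}
\begin{proof}
The boundary of any tensor $\psi$ has the components $\partial\psi_{a+1,b}+(-1)^a\psi_{a,b+1}\partial^*$. Apply this to $\phi$ in bidegrees $(2,0)$, $(1,1)$ and to $H$ in bidegrees $(2,1)$, $(3,0)$.
\end{proof}

In particular, a model has the canonical invariant $3$-cycle $\phi_P=(1,1)\in\Sym(P)$.

Let $L$ be a triangulation of $K$ of mesh at most $\eta$, and write $x_v$ for the barycentric coordinates of $x\in K$ with respect to $L$. At least one of them is $\geq\frac14$. For $0<t<\frac14$, let $c_t(x)$ be the simplex spanned by the vertices $v$ with $x_v>t$. For $\sigma\in L$, put
\[ W(\sigma)=\{x\in K \mid c_{1/5}(x)\subset\sigma\}. \]
This is a subpolyhedron containing $\sigma$. It is connected, since it contains the segment from any of its points $x$ to a vertex of $c_{1/5}(x)$.

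\begin{defn}
A model is \emph{adapted to $L$} if every $W(\sigma)$ is a subcomplex of its triangulation, its radius $\delta$ is at most $\eta$, and the barycentric coordinates of points at distance $\leq\delta$ differ by less than $\frac1{50}$.
\end{defn}

In an adapted model, we give a basis element of $P_j$ located at $x$ the carrier $c_{t_j}(x)$, where $t_0=t_1=\frac15$, $t_2=\frac16$ and $t_3=\frac17$.

\begin{lemma} \label{lem.adapted}
An adapted model is carried by $L$, and the augmentation induces isomorphisms $H_0(P[\sigma])\cong R$. The cycle $\phi_P$ lies in the subcomplex
\[ \Sym_L(P)=\sum_{\sigma\in L}\Sym(P[\sigma]). \]
\end{lemma}
\begin{proof}
The maps $\theta$ and $d^*$ are carried because $t_1-t_2$ and $t_2-t_3$ exceed $\frac1{50}$. In degrees $0$ and $1$, $P[\sigma]$ consists of the chains of the connected subcomplex $W(\sigma)$ together with a summand of $A$. This shows that $d$ is carried, and it computes $H_0$. Each term of $\phi_P$ is a tensor product of two basis elements with the same location, and their carriers are nested.
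\end{proof}

\begin{conv} \label{conv.small}
In Sections \ref{sec.realization} and \ref{sec.refinement}, we fix a $\Gamma$-polyhedron $K$, a triangulation $L$ of mesh at most $\eta$, a model $(P,f)$ adapted to $L$, and an epimorphism $\Gamma'\to\Gamma$ with kernel $N$. A homomorphism is called \emph{small} if its radius, measured in $K$, is bounded by a function of $\eta$ which depends only on $K$ and tends to $0$ with $\eta$. The bound must not depend on any other choice. Sums and composites of a fixed number of small maps and their transposes are small. A \emph{small equivalence} is a small chain map with a small homotopy inverse and small homotopies.
\end{conv}

\section{Realization of Models by Polyhedra}
\label{sec.realization}

We show that $\phi_P$ is induced by the diagonal of a $3$-cycle in a $\Gamma'$-polyhedron. The cycle is found in a space assembled from Eilenberg-MacLane spaces.

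For $\sigma\in L$, let $Y[\sigma]$ be the simplicial set whose $j$-simplices are the augmentation preserving chain maps from the normalized chains of $\Delta^j$ to $P[\sigma]$. Subtracting a vertex identifies $Y[\sigma]$ with the simplicial $R$-module which corresponds, under the Dold-Kan equivalence, to the kernel of the augmentation of $P[\sigma]$ (\cite[\S 22]{may}). By Lemma \ref{lem.adapted}, it is a connected Kan complex with
\[ \pi_j(Y[\sigma])=H_j(P[\sigma]) \quad\text{for } j\geq 1. \]
The group $\Gamma$, and hence $\Gamma'$, acts on the union $Y=\bigcup_\sigma Y[\sigma]$. Every simplex of $Y$ lies in a smallest $Y[\sigma]$, so the chain complex $C(Y)$ is carried by $L$.

Evaluating a simplex of $Y$ on the top cell of $\Delta^j$ defines a carried equivariant chain map $\tau:C(Y)\to P$ that preserves augmentations. It maps $C(Y[\sigma])$ onto $P[\sigma]$, since every basis element of $P[\sigma]$ is the value of some simplex. Its composite with the Hurewicz map is the above identification of $\pi_j$. Thus $\tau$ is also surjective on the homology of each $Y[\sigma]$. With $\Delta$ the Alexander-Whitney diagonal, set
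\[ \Phi=\hf(1+T)(\tau\otimes\tau)\Delta:\ C(Y)\longrightarrow\Sym_L(P). \]

\begin{lemma} \label{lem.onto}
The map $\Phi$ is surjective on $H_3$.
\end{lemma}
\begin{proof}
The complex $\Sym_L(P)$ is carried by $L$, with pieces $\Sym(P[\sigma])$: a symmetrized product of two basis elements is carried by the smallest simplex containing their carriers. By Lemma \ref{lem.carrier}, it suffices to show that the mapping cone of
\[ \Phi:C(Y[\sigma])\longrightarrow\Sym(P[\sigma]) \]
has no homology in degrees $\leq3$. The homology groups of the cone are finitely generated over $R$. It is therefore enough to prove, for every residue field $\FF$ of $R$ at a maximal ideal, that $\Phi^*$ is bijective on $\FF$-cohomology in degrees $\leq2$ and injective in degree $3$.

Write $H^*(P[\sigma];\FF)=\FF\oplus V$ with $V$ in positive degrees. The characteristic of $\FF$ is not $2$. So the cohomology of $\Sym(P[\sigma])$ is $\FF\oplus V\oplus S^2V$, where $S^2$ is the graded symmetric square, and $\Phi^*$ sends $1$, $v$, $vv'$ to $1$, $\tau^*v$, $\tau^*v\cup\tau^*v'$.

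In degrees $\leq3$, the ring $H^*(Y[\sigma];\FF)$ is the free graded commutative algebra on $V$, mapped in by $\tau^*$. Indeed, the augmentation kernel of $P[\sigma]$ is equivalent to a finite sum of complexes which each have a single homology group, equal to $R$ or $\intg/\ell^m$ and lying in a positive degree $j$. By the K\"unneth theorem, it suffices to treat $K(R,j)$ and $K(\intg/\ell^m,j)$, where the claim is classical \cite{cartan}. In the first case the generator is the fundamental class. In the second, there is no generator unless $\FF$ has characteristic $\ell$, and then the generators are the fundamental class and its $m$-th Bockstein.

A product of three generators has degree at least $3$. Hence $\Phi^*$ is bijective in degrees $\leq2$ and injective in degree $3$.
\end{proof}

\begin{prop} \label{prop.realization}
There are a $\Gamma'$-polyhedron $K'$, covered by nonempty connected subpolyhedra $K'[\sigma]$, and an equivariant $1$-Lipschitz map $p:K'\to K$ with $p(K'[\sigma])\subset\sigma$, such that every triangulation of $K'$ has arbitrarily fine subdivisions whose chain complex $C$ has the following properties.
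\begin{enumerate}
\item $C$ is carried by $L$, and $C[\sigma]$ is the chain complex of $K'[\sigma]$.
\item There is a carried equivariant chain map $\tau:C\to P$ preserving augmentations. Each $C[\sigma]\to P[\sigma]$ is surjective, and its kernel has no homology in degrees $0$ and $1$.
\item There are an invariant $3$-cycle $(\beta,\gamma)$ of $\Sym(C)$, each of whose terms pairs two faces of one simplex, and small homomorphisms $h=h^*$ and $h'$ with
\begin{equation} \label{equ.realized}
\tau\beta\tau^*=1+d^*h'+h\theta,\qquad \tau\gamma\tau^*=1+h'd^*.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Regard $Y$ as a $\Delta$-complex by forgetting the degeneracy maps. By Lemma \ref{lem.onto}, there is a $3$-cycle $z_0$ of $Y$ with $\Phi(z_0)$ homologous to $\phi_P$ in $\Sym_L(P)$. Choose a finite subcomplex $Y'\subset Y$ of dimension $\leq3$ which contains $z_0$ and is so large that every $\tau:C(Y'\cap Y[\sigma])\to P[\sigma]$ is surjective on chains and on homology. Map $\Gamma'\times Y'$ to $Y$ by $(g,y)\mapsto gy$, and give each cell the carrier of its image.

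We enlarge $\Gamma'\times Y'$ to a finite $\Delta$-complex $K'$ with an equivariant map to $Y$, writing $K'[\sigma]$ for the union of the cells with carrier in $\sigma$. Treat the orbits of simplices of $L$ in order of increasing dimension. For a representative $\sigma$, we attach cells with carrier $\sigma$ that map to $Y[\sigma]$, always together with a free $\Gamma'$-orbit of translates. First attach edges to make $K'[\sigma]$ connected. This is possible because $Y[\sigma]$ is a connected Kan complex. The kernel of
\[ H_1(K'[\sigma];R)\longrightarrow H_1(P[\sigma])=\pi_1(Y[\sigma]) \]
is then generated over $R$ by finitely many edge loops that are nullhomotopic in $Y[\sigma]$. Attach the cone on a polygon along each of them. The map to $Y[\sigma]$ extends over these cones by the Kan condition.

At the end, $C(K'[\sigma])\to P[\sigma]$ is surjective, induces bijections on $H_0$ and $H_1$, and induces a surjection on $H_2$. Its kernel therefore has $H_0=H_1=0$. The complex $K'$ is connected because $K$ and all $K'[\sigma]$ are, and $\Gamma'$ permutes its cells freely. Construct $p$ equivariantly, cell by cell, using the contractibility of the simplices $\sigma$. Adding the pullback of the metric of $K$ to any invariant metric on $K'$ makes $p$ a $1$-Lipschitz map. The average $z$ of the translates of $\{1\}\times z_0$ is an invariant cycle, and $\Phi(z)-\phi_P$ is the boundary of a $4$-chain $H$ of $\Sym_L(P)$. After averaging, $H$ is invariant.

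Given a triangulation of $K'$, take an arbitrarily fine common simplicial subdivision of it and of the $\Delta$-structure, and subdivide barycentrically once more. Let $C$ be the resulting chain complex. Send each vertex to the last vertex of the cell of $K'$ whose interior contains it. This defines an equivariant map of simplicial sets, which preserves every $K'[\sigma]$ and is left inverse to subdivision on normalized chains. Composing with it gives (1) and (2).

Let $(\beta,\gamma)$ be the image of the subdivided cycle $z$ under $\hf(1+T)\Delta$. By naturality of $\Delta$, the map $\tau$ sends $(\beta,\gamma)$ to $\Phi(z)$. Lemma \ref{lem.sym} now gives (\ref{equ.realized}). A basis element of $P$ is located within $\eta$ of every point of its carrier. As $H$ lies in $\Sym_L(P)$, the radii of $h$ and $h'$ are at most $3\eta$.
\end{proof}

Every carried homomorphism between the modules of $C$ and $P$ has radius at most $2\eta$ in $K$, and so is small. The maps $\beta$ and $\gamma$ are small as well.

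\section{Refinement of Models}
\label{sec.refinement}

Keep the notation of Proposition \ref{prop.realization}. By Lemma \ref{lem.sym}, the endomorphism
\[ \theta_C=\partial\beta=\beta^*\partial^* \]
of $C_1$ is symmetric, and it defines a model on $K'$. This model is in general not equivalent to $P$. We first correct $\theta_C$ by a term $\partial B\partial^*$, where $B$ is small in $K$ but may be large in $K'$. Then we replace $B$ by matrices of arbitrarily small radius in $K'$.

\begin{lemma} \label{lem.split}
There are carried equivariant maps $s_j:P_j\to C_j$ for $j\leq2$ and $r_j:C_j\to C_{j+1}$ for $j\leq1$ such that $\tau s_j=1$, $\tau r_j=0$, $r_0s_0=0$, and
\[ \partial s_1=s_0d,\qquad \partial s_2=s_1\theta,\qquad \partial r_0=1-s_0\tau,\qquad \partial r_1=e, \]
where $e=1-s_1\tau-r_0\partial:C_1\to C_1$. Moreover, $e^2=e$, and $\tau e$, $\partial e$, $es_1$, $er_0$ are zero.
\end{lemma}
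\begin{proof}
Construct $s_0,s_1,s_2,r_0,r_1$ in this order. Each map is defined on a basis element with carrier $\sigma$ by solving the stated equations in $C[\sigma]$, and is then averaged over $\Gamma'$. Solutions exist because $C[\sigma]\to P[\sigma]$ is surjective and its kernel is exact in degrees $0$ and $1$. Replacing $r_0$ by $r_0(1-s_0\tau)$ achieves $r_0s_0=0$. The four vanishing statements follow by substitution. They imply $e^2=e$, and they show that $e$ takes values in the $1$-cycles of the kernel of $\tau$, as is needed to construct $r_1$.
\end{proof}

The image of $e$ is the part of $C_1$ on which we have to make the middle differential invertible. After stabilization it carries a nonsingular symmetric form.

\begin{lemma} \label{lem.form}
There are a geometric module $A$ over $K'$ and small symmetric endomorphisms $\omega,\omega'$ of $C_1\oplus A$ such that, with $\hat e=e\oplus1$,
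\[ \omega\omega'=\hat e,\qquad \hat e\omega=\omega,\qquad \omega'\hat e=\omega'. \]
\end{lemma}
\begin{proof}
The basis of $P_1$ is a free $\Gamma$-set. Write it as the quotient by $N$ of a free $\Gamma'$-set, and let $\widetilde P_1$ be the module with this basis. Locate it equivariantly in $K'$, so that an element lying over a basis element with carrier $\sigma$ is located in $K'[\sigma]$. The projection $q:\widetilde P_1\to P_1$ is small. Put $i=|N|^{-1}q^*$. Then $qi=1$, and $\rho=1-iq$ is a symmetric idempotent.

Let $A=\widetilde P_1\oplus C_0$, and define small maps $\mu:C_1\oplus P_0\oplus\widetilde P_1\to C_1\oplus A$ and $\nu$ in the opposite direction by
\begin{align*}
\mu(x,y,b)&=\big(ex,\ i\tau x+\rho b,\ (1-s_0\tau)\partial x+s_0y\big),\\
\nu(a,b,c)&=\big(ea+s_1qb+r_0c,\ \tau c,\ \rho b\big).
\end{align*}
By Lemma \ref{lem.split}, $\mu\nu=\hat e$ and $\nu\mu=1\oplus1\oplus\rho$. Hence $\mu\nu\mu=\mu$, $\nu\mu\nu=\nu$, and $\nu\mu$ is symmetric. Put $\omega=\mu\mu^*$ and $\omega'=\nu^*\nu$. Then $\omega\omega'=\mu(\nu\mu)^*\nu=\hat e$, and the other two identities follow from $\hat e\mu=\mu$ and $\nu\hat e=\nu$.
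\end{proof}

Let $D$ be the direct sum of $C$ and the complex $1:A\to A$ in degrees $2$ and $1$. We extend $\tau$, $\beta$ and $\theta_C$ by zero on the new summands, and put $r=r_1\oplus1:D_1\to D_2$. Then
\begin{equation} \label{equ.decomp}
\partial r=\hat e,\qquad \tau r=0,\qquad s_1\tau+r_0\partial+\hat e=1 \text{ on } D_1.
\end{equation}
Define a small symmetric endomorphism of $D_2$ by
\[ B=r(\theta_C+\omega)r^*-r\beta^*-\beta r^*-s_2hs_2^*, \]
and set $\Theta=\theta_C+\partial B\partial^*$. Consider the complex
\[ F:\quad D_0\xrightarrow{\ \partial^*\ }D_1\xrightarrow{\ \Theta\ }D_1\xrightarrow{\ \partial\ }D_0. \]
By Lemma \ref{lem.sym}, there is a chain map $f_F:F\to D$ whose components in degrees $0,1,2,3$ are $1,\ 1,\ \beta+B\partial^*,\ \gamma$.

\begin{lemma} \label{lem.coarse}
The chain map $\tau f_F:F\to P$ is a small equivalence.
\end{lemma}
\begin{proof}
We claim that
\begin{equation} \label{equ.theta}
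\Theta=s_1\theta s_1^*+\omega.
\end{equation}
Since $\partial r=\hat e$, $\partial s_2=s_1\theta$ and $\hat e\omega\hat e^*=\omega$, the definition of $B$ gives
\[ \Theta=(1-\hat e)\theta_C(1-\hat e)^*+\omega-s_1\theta h\theta s_1^*. \]
As $\partial\theta_C=0$, (\ref{equ.decomp}) shows that $(1-\hat e)\theta_C=s_1\tau\theta_C$. Using this identity and its transpose, the first term becomes $s_1\tau\theta_C\tau^*s_1^*$. By (\ref{equ.realized}),
\[ \tau\theta_C\tau^*=\theta\,\tau\beta\tau^*=\theta+\theta h\theta. \]
This proves (\ref{equ.theta}).

Lemmas \ref{lem.split} and \ref{lem.form} give $\omega\tau^*=0$ and $s_1^*\omega'=0$. Hence $\Theta\tau^*=s_1\theta$ and $\Theta\omega'=\hat e$. The first identity shows that
\[ \iota=(s_0,s_1,\tau_1^*,\tau_0^*):P\to F \quad\text{and}\quad \iota^*=(\tau_0,\tau_1,s_1^*,s_0^*):F\to P \]
are chain maps, and $\iota^*\iota=1$. The second shows that $(r_0,\omega',r_0^*)$ is a homotopy between $\iota\iota^*$ and $1$: the required equations in degrees $0$ and $1$ are
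\[ \partial r_0=1-s_0\tau,\qquad \Theta\omega'+r_0\partial=1-s_1\tau, \]
and those in degrees $3$ and $2$ are their transposes. So $\iota$ is a small equivalence.

The composite $\tau f_F\iota$ is the identity in degrees $0$ and $1$. Since $\tau r=0$ and $\tau s_2=1$, we have $\tau B\tau^*=-h$. By (\ref{equ.realized}), the composite is therefore
\[ \tau\beta\tau^*+\tau B\tau^*\theta=1+d^*h' \]
in degree $2$, and it is $1+h'd^*$ in degree $3$. Thus $h':P_2\to P_3$ is a small homotopy between $\tau f_F\iota$ and the identity. It follows that $\tau f_F$ is a small equivalence with homotopy inverse $\iota$.
\end{proof}

The next lemma is a symmetric form of Higman's linearization trick. Each entry of $B$ is transmitted along a path in short steps.

\begin{lemma} \label{lem.linear}
For every $\delta'>0$, there are a geometric module $Z$ over $K'$, a homomorphism $w:Z\to D_2$ of radius $0$ in $K'$, and a symmetric automorphism $\Omega$ of $Z$ of radius at most $\delta'$ in $K'$, such that $\Omega$ and $\Omega^{-1}$ are small and
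\[ B=-w\Omega^{-1}w^*. \]
\end{lemma}
\begin{proof}
Let $(b,b')$ be an ordered pair of basis elements of $D_2$ with $B_{b'b}\neq0$. The images in $K$ of their locations are joined by a path whose diameter is small in the sense of Convention \ref{conv.small}. The union of the $K'[\sigma]$ over all simplices $\sigma$ meeting this path is connected, contains both locations, and has small image in $K$. Choose points $y_0,\ldots,y_m$ in this union, leading from the location of $b$ to that of $b'$ in steps of length at most $\delta'$. Since $\Gamma'$ permutes the pairs freely, these choices can be made equivariantly.

Let $Q$ have one basis element $(b,b',j)$, located at $y_j$, for each pair and each $0\leq j\leq m$. Define $J:Q\to Q$ by
\[ J(b,b',j)=(b,b',j)-(b,b',j+1), \]
omitting the last term if $j=m$. Then $J^{-1}(b,b',j)=\sum_{l\geq j}(b,b',l)$, so $J$ and $J^{-1}$ are small. Let $u:D_2\to Q$ send $b$ to $\hf\sum_{b'}B_{b'b}\,(b,b',0)$. Let $v:Q\to D_2$ send each last element $(b,b',m)$ to $b'$ and all other basis elements to zero. Then $vJ^{-1}u=\hf B$. Put
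\[ Z=Q\oplus Q,\qquad w=(u^*,v),\qquad \Omega=-\begin{pmatrix}0&J\\ J^*&0\end{pmatrix}. \]
We find $-w\Omega^{-1}w^*=vJ^{-1}u+(vJ^{-1}u)^*=B$.
\end{proof}

\begin{prop} \label{prop.refinement}
Let a triangulation of $K'$ and a number $\delta'>0$ be given. There are a model $(P',f')$ of radius at most $\delta'$ on a subdivision, with chain complex $C$, and a small augmentation preserving chain map $\tau:C\to P$ such that:
\begin{enumerate}
\item $\tau f':P'\to P$ is a small equivalence and sends $[P']$ to $[P]$;
\item as maps from $C$ to the singular chains of $K$, the composite $f\tau$ and the map $p_\#$ induced by $p$ are homotopic by a small homotopy.
\end{enumerate}
\end{prop}
\begin{proof}
Take a subdivision of mesh at most $\delta'$ as in Proposition \ref{prop.realization}, and apply the preceding lemmas to it. Set $P'_0=C_0$ and $P'_1=D_1\oplus Z=C_1\oplus A\oplus Z$, and let
\[ \theta'=\begin{pmatrix}\theta_C&\partial w\\ w^*\partial^*&\Omega\end{pmatrix}. \]
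This matrix is symmetric and is annihilated by $d'=(\partial,0)$, so it defines a complex $P'$. Let $\tilde f:P'\to D$ be the identity in degree $0$, the projection in degree $1$, the map $(\beta,w)$ in degree $2$, and $\gamma$ in degree $3$. This is a chain map by Lemma \ref{lem.sym}. Let $f'$ be its composite with the projection $D\to C$. Then $(P',f')$ is a model of radius at most $\delta'$.

Define a small chain map $\kappa:F\to P'$ to be the identity in degrees $0$ and $3$, and by
\[ \kappa_1(x)=(x,0),\qquad \kappa_2(x)=(x,\,-\Omega^{-1}w^*\partial^*x). \]
Indeed, Lemma \ref{lem.linear} gives $\theta'\kappa_2=\kappa_1\Theta$, and it also gives $\tilde f\kappa=f_F$. The transposed chain map $\kappa^*=(1,\kappa_2^*,\kappa_1^*,1)$ satisfies $\kappa^*\kappa=1$, and $0\oplus\Omega^{-1}:P'_1\to P'_2$ is a homotopy between $\kappa\kappa^*$ and $1$. So $\kappa$ is a small equivalence. Since $\tau f'\kappa=\tau f_F$, Lemma \ref{lem.coarse} shows that $\tau f'$ is a small equivalence.

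As $\tau$ preserves augmentations, $\tau_0^*[P]=[P']$. By (\ref{equ.realized}),
\[ \tau f'[P']=\tau\gamma\tau^*[P]=[P]+h'd^*[P]=[P]. \]
This proves (1), and (2) follows from Lemma \ref{lem.homotopy}.
\end{proof}

\section{The Inverse Limit}
\label{sec.limit}

In Proposition \ref{prop.refinement}, the size of the equivalence does not depend on the radius of the new model. This allows us to iterate the construction with summable errors.

\begin{thm} \label{thm.main}
Let $R$ be a subring of $\rat$ containing $\hf$, and let $G$ be a second countable profinite group whose finite continuous quotients have orders invertible in $R$. Then $G$ acts freely and continuously on a compact connected metrizable space $X$ of covering dimension $3$ which is a cohomology $3$-sphere over $R$, and over every principal ideal domain that is an $R$-algebra.
\end{thm}
\begin{proof}
Write $G=\varprojlim\Gamma_k$ with $\Gamma_k$ finite, $\Gamma_0=1$, and surjective bonding maps.

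\emph{The tower.} We construct $\Gamma_k$-polyhedra $K_k$, equivariant $1$-Lipschitz maps $p_k:K_{k+1}\to K_k$, models $f_k:P(k)\to C(k)$ on $K_k$, augmentation preserving chain maps $\tau_k:C(k+1)\to P(k)$, and numbers $\eps_k>0$, with the following properties.
\begin{enumerate}
\item[(T1)] For $k\geq1$, we have $\eps_k\leq\eps_{k-1}/2$, and every subset of $K_k$ of diameter at most $20\eps_k$ lies in a contractible subcomplex of diameter at most $\eps_{k-1}$.
\item[(T2)] The model $P(k)$ has radius at most $\eps_k$.
\item[(T3)] Measured in $K_k$, the map $\tau_k$ and a homotopy $f_k\tau_k\simeq p_{k\#}$ have radius at most $\eps_k$, and $g_k=\tau_kf_{k+1}$ is an $\eps_k$-equivalence with $g_k[P(k+1)]=[P(k)]$.
\end{enumerate}
Let $K_0$ be a point, let $\eps_0=1$, and let $P(0)$ be the model $R\to0\to0\to R$. Proposition \ref{prop.realization} produces $K_1$.

Suppose that $K_k$ has been produced from $P(k-1)$. Choose a triangulation of $K_k$ whose closed vertex stars have diameter at most $\eps_{k-1}$, and choose $\eps_k\leq\eps_{k-1}/2$ such that every set of diameter at most $20\eps_k$ lies in one of these stars. Choose a subdivision $L_k$ of mesh $\eta_k\leq\eps_k$, so fine that the maps called small in Proposition \ref{prop.refinement}, for $K=K_k$, have radius at most $\eps_k$. Now apply Proposition \ref{prop.refinement} with $K=K_{k-1}$ and $K'=K_k$. It provides $\tau_{k-1}$ and a model $P(k)$, which we may take to be adapted to $L_k$ and defined on a subdivision of $L_k$. Proposition \ref{prop.realization} then produces $K_{k+1}$.

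Let $X=\varprojlim K_k$, with projections $\pi_k:X\to K_k$. This is a nonempty compact connected metrizable space of dimension at most $3$, and $G$ acts continuously on it. The action is free, because $\Gamma_k$ acts freely on $K_k$.

\emph{Global cohomology.} Let $\Lambda$ be a principal ideal domain that is an $R$-algebra. We tensor all complexes with $\Lambda$ and omit it from the notation. By (T3), the towers $C(k)$ and $P(k)$ are interleaved, and the $g_k$ are equivalences. Continuity of cohomology gives
\[ H^*(X)=\varinjlim H^*(K_k)=\varinjlim H^*(P(k))=H^*(P(0))\cong H^*(S^3). \]
In particular, $\dim X=3$. The invariant cycles $z_k=f_k[P(k)]$ satisfy $\tau_kz_{k+1}=[P(k)]$, so that $p_{k\#}z_{k+1}$ is homologous to $z_k$. Evaluation on them defines a $G$-invariant homomorphism $\int:H^3(X)\to\Lambda$, which we extend by zero in other degrees.

\emph{Local cohomology.} We verify the conditions of Lemma \ref{lem.criterion}. Let $V$ be an open neighborhood of $x=(x_k)$. Since the bonding maps are $1$-Lipschitz and $\eps_j\to0$, there is a $j$ such that $V$ contains the preimage of the open ball $B(x_j,10\eps_j)\subset K_j$. Recall that for open $O\subset K_l$, the group $H^*_c(\pi_l^{-1}O)$ is the direct limit of the groups $H^*_c(O_k)$, where $O_k$ is the preimage of $O$ in $K_k$.

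For (a), choose a vertex $v$ within $\eps_j$ of $x_j$, and regard it as a $3$-cocycle of $P(j)$. The simplicial cocycle $\tau_j^*v$ on $K_{j+1}$ is supported on simplices that map into $B(x_j,4\eps_j)$. Its value on $z_{j+1}$ is $\langle v,[P(j)]\rangle=1$. So it defines a class in $H^3_c(V)$ with integral $1$.

For (b), let $O=B(x_{j+1},\eps_{j+1})\subset K_{j+1}$ and $U=\pi_{j+1}^{-1}O$. Let $\alpha\in H^a_c(U)$ have integral $0$. We may assume $a\leq3$. For some $k>j+1$, represent $\alpha$ by a singular cocycle $u$ on $K_k$ which vanishes on all singular simplices outside a compact subset of $O_k$. By (\ref{equ.selfdual}), the cocycle $c=f_k^*u$ is a $(3-a)$-cycle of $P(k)$. If $a=3$, its augmentation is $\langle u,z_k\rangle=0$. Measured in $K_{j+1}$, it is supported within $3\eps_{j+1}$ of $x_{j+1}$. Hence the simplicial cycle
\[ f_{j+1}\,g_{j+1}\cdots g_{k-1}(c) \]
lies within $7\eps_{j+1}$ of $x_{j+1}$, and it has augmentation zero if its degree is zero. By (T1), it bounds a chain lying within $\eps_j$ of $x_{j+1}$.

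From now on we measure in $K_j$. Put $g=g_j\cdots g_{k-1}$. Applying $\tau_j$, we see that $g(c)$ bounds a chain of $P(j)$ supported within $2\eps_j$ of $x_j$. By (T1) and (T3), the map $g$ has a homotopy inverse $g'$ of radius at most $2\eps_j$, with a homotopy $g'g\simeq1$ of radius at most $4\eps_j$. Therefore $c$ bounds a chain of $P(k)$ supported within $6\eps_j$ of $x_j$.

By (\ref{equ.selfdual}) again, this chain is a cochain with coboundary $f_k^*u$. Apply $\tau_k^*$ and use the homotopy $f_k\tau_k\simeq p_{k\#}$. We find that the restriction of $p_k^*u$ to $C(k+1)$ is the coboundary of a simplicial cochain supported within $7\eps_j$ of $x_j$. Let $E\subset K_{k+1}$ be the union of the closed simplices that do not map into $B(x_j,10\eps_j)$. Both $p_k^*u$ and this cochain vanish on $E$, so $p_k^*u$ represents zero in $H^a(K_{k+1},E)$. Since $E$ is a neighborhood of the complement of the preimage of $B(x_j,10\eps_j)$, the class $\alpha$ maps to zero in $H^a_c(V)$.
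\end{proof}

\section{Application: The Hilbert-Smith Problem for Cohomology Manifolds}
\label{sec.application}

We now deduce the consequences stated in the introduction.

\begin{cor} \label{cor.universal}
There is a rational cohomology $3$-sphere of covering dimension $3$ on which every second countable profinite group acts freely. Every finite group acts freely on it with arbitrarily small orbits.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm.main} to $R=\rat$ and to the product $G=\prod_{m\geq1}\Sigma_m$ of the symmetric groups. A second countable profinite group embeds in the product of its countably many finite continuous quotients, and hence in $G$. Every neighborhood of $1\in G$ contains a copy of every finite group.
\end{proof}

\begin{cor} \label{cor.hs}
Let $\Lambda$ be a principal ideal domain in which $2$ is invertible, for instance a field of characteristic other than $2$. The following are equivalent:
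\begin{enumerate}
\item every locally compact group that acts effectively on a connected cohomology $n$-manifold over $\Lambda$ is a Lie group;
\item $n\leq2$.
\end{enumerate}
\end{cor}
\begin{proof}
For $n\leq2$, a second countable cohomology $n$-manifold is a topological manifold (\cite{wilder}, \cite[V.16.32]{bredon}), and (1) is classical \cite{mz}. For $n\geq3$, let $X$ be given by Theorem \ref{thm.main} for $R=\intg[\hf]$ and $G=\intg_2$. Then $\intg_2$ acts freely on $X\times(S^1)^{n-3}$.
\end{proof}

\begin{cor} \label{cor.compact}
A compact metrizable group $G$ acts freely on a nonempty compact rational cohomology manifold if and only if $\dim G<\infty$. In that case it acts freely on one of dimension $\dim G+3$.
\end{cor}
\begin{proof}
A free orbit is homeomorphic to $G$, so the condition is necessary. Suppose that $m=\dim G$ is finite. Then $G$ has a closed normal profinite subgroup $H$ such that $G/H$ is an $m$-dimensional Lie group \cite{mz}, and $G\to G/H$ has local sections \cite{mostert}. Let $H$ act freely on a rational cohomology $3$-sphere $X$. The compact space $G\times_HX$ is a locally trivial bundle over $G/H$ with fiber $X$. It is therefore a rational cohomology $(m+3)$-manifold, and $G$ acts freely on it.
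\end{proof}

\section{Orbit Spaces}
\label{sec.orbit}

Let $G$ and $X$ be as in Theorem \ref{thm.main}. Yang \cite{yang} showed that an effective $p$-adic action on an $n$-manifold would have an orbit space of integral cohomological dimension $n+2$. In our examples the dimension does not rise, and duality passes to the orbit space as it does for finite groups.

\begin{prop} \label{prop.orbit}
The orbit space $X/G$ has covering dimension $3$ and is a cohomology $3$-sphere over $R$.
\end{prop}
\begin{proof}
We have $X/G=\varprojlim K_k/\Gamma_k$, so $\dim X/G\leq3$. The transfers of the coverings $K_k\to K_k/\Gamma_k$ give, in the limit,
\[ H^*_c(V/G;R)\cong H^*_c(V;R)^G \]
for every invariant open set $V\subset X$. Since $\int:H^3(X;R)\to R$ is an invariant isomorphism, $X/G$ has the $R$-cohomology of $S^3$. In particular its dimension is $3$.

We apply Lemma \ref{lem.criterion}. Let $V$ be an invariant open neighborhood of $x$. A class in $H^3_c(V)$ of integral $1$ is fixed by an open subgroup of $G$, and averaging it proves (a). Let $U\subset V$ satisfy (b) at $x$. After shrinking it, we may assume that $U=\pi_l^{-1}O$, where the $\Gamma_l$-translates of $O\subset K_l$ are disjoint. An invariant class in $H^*_c(GU)$ is then the sum of the $|\Gamma_l|$ translates of a class $\alpha\in H^*_c(U)$, and its integral is $|\Gamma_l|\int\alpha$. If this vanishes, then $\alpha$ and all its translates map to zero in $H^*_c(V)$. This proves (b) for $GU/G\subset V/G$.
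\end{proof}

The orbit space also shows why these spaces are not locally contractible.

\begin{prop} \label{prop.notanr}
If $G$ is infinite, then $H^3(X;\intg)$ is not finitely generated. In particular, $X$ is not an absolute neighborhood retract.
\end{prop}
\begin{proof}
Let $I\subset\rat$ be the image of $H^3(X;\intg)$ under $\int$. By Proposition \ref{prop.orbit}, there is a class in some $H^3(K_j/\Gamma_j;\intg)$ whose pullback to $X$ has integral $t\neq0$. For $k\geq j$, its pullback to $K_k$ is represented by an invariant integral simplicial $3$-cochain. As the action is free, this cochain is the sum of the $\Gamma_k$-translates of an integral $3$-cochain, which is a cocycle because $\dim K_k\leq3$. Hence $t\in|\Gamma_k|\,I$ for all $k\geq j$. The orders $|\Gamma_k|$ are unbounded, so $I$ is not finitely generated.
\end{proof}

\end{document}
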